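\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\PR}{{\bf Prob}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\half}{{\tfrac12}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\pcal}{\mathcal{P}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[Zeros of $P(\phi)_2$ random polynomials]
{An elementary proof of large deviations for zeros of
$P(\phi)_2$ random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, self-contained proof of the large deviations principle
of Feng and Zelditch for the zeros of $P(\phi)_2$ random polynomials,
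including the identification of the minimizer. The Gaussian theorem of
Zeitouni and Zelditch is obtained as a special case rather than used as
an input, and no capacity theory is needed. The argument also shows that
the Bernstein inequality previously imposed on the kinetic term can be
dropped.
\end{abstract}

\maketitle

This note gives a direct proof of the LDP (large deviations principle)
of Feng and Zelditch \cite{FZ} for the empirical measure
$$Z_s=\mu_\zeta:=\frac1N\sum_{j=1}^N\delta_{\zeta_j}$$
of the zeros $\zeta_1,\dots,\zeta_N$ of a $P(\phi)_2$ random polynomial
$s$. The original proof rests on the analysis of Gaussian polynomials by
Zeitouni and Zelditch \cite{ZZ}. The one given here replaces both
arguments. From potential theory it takes only the definitions and the
fact that potentials are subharmonic, and from probability only Markov's
inequality and the law of large numbers.

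We begin with the setting of \cite{FZ}. Let $\pcal_N=H^0(\CP,\ocal(N))$.
In the standard frame $e$ over $\C$, its elements are $s=p\,e^{\otimes N}$
with $p$ a polynomial of degree at most $N$. Fix a smooth Hermitian
metric $h=e^{-\phi}$ on $\ocal(1)$, with no condition on its curvature.
Thus $|s|^2_{h^N}=|p|^2e^{-N\phi}$, and $\phi-\log(1+|z|^2)$ extends
smoothly to $\CP$. Write $\mcal(F)$ for the probability measures on a
closed set $F\subset\CP$. This space is compact and metrizable in the
weak topology.

Fix $\nu\in\mcal(\CP)$ with support $K$, and put
$\|s\|_K=\sup_K|s|_{h^N}$. The measure $\nu$ is {\it admissible} when it
has the following two properties.
\begin{itemize}
\item[(i)] (Bernstein-Markov) There are constants $b_N\ge1$ with
$\log b_N=o(N)$ such that
\begin{equation}\label{BM}
\|s\|_K^2\le b_N\int|s|^2_{h^N}\,d\nu,\qquad s\in\pcal_N.
\end{equation}
\item[(ii)] $K$ is non-thin at each $z_0\in K$. By definition
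\cite[\S 3.8]{R}, this means that $z_0$ is not isolated in $K$ and that
every function $u$ subharmonic near $z_0$ satisfies
\begin{equation}\label{NT}
\limsup_{z\to z_0,\ z\in K\setminus\{z_0\}}u(z)=u(z_0).
\end{equation}
\end{itemize}
In particular $K$ is infinite, so $\|\cdot\|_K$ is a norm.

Let $P(x)=x^k+c_{k-1}x^{k-1}+\dots+c_1x$ be a real polynomial, $k\ge1$.
The $P(\phi)_2$ ensemble is the probability measure $\gamma_N$ on
$\pcal_N$ proportional to $e^{-S(s)}ds$, where $ds$ is Lebesgue measure.
The action $S$ is either
\begin{equation}\label{S0}
S(s)=\int P(|s|^2_{h^N})\,d\nu
\end{equation}
or, when the kinetic term is included,
\begin{equation}\label{S1}
S(s)=\int|\nabla s|^2_{h^N\otimes g}\,d\nu+\int P(|s|^2_{h^N})\,d\nu .
\end{equation}
Here $g$ is a smooth Riemannian metric on $\CP$ and $\nabla$ is a smooth
connection on $\ocal(N)$.

Let $\PR_N$ be the law of $Z_s$ under $\gamma_N$. An LDP with speed $N^2$
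and rate functional $I$ is the assertion that
\begin{equation}\label{LDP}
\begin{aligned}
\limsup_{N\to\infty}N^{-2}\log\PR_N(F)&\le-\inf_FI
 &&\text{for closed }F\subset\mcal(\CP),\\
\liminf_{N\to\infty}N^{-2}\log\PR_N(O)&\ge-\inf_OI
 &&\text{for open }O\subset\mcal(\CP).
\end{aligned}
\end{equation}

\subsection{Statement of results}

The Green's function of $h$ is the extension to $\CP\times\CP$ of
\begin{equation}\label{GREEN}
G(z,w)=\log|z-w|^2-\phi(z)-\phi(w)+c,
\end{equation}
where $c$ is a constant. The associated potential and energies are
$$U^\mu(z)=\int G(z,w)\,d\mu(w),\qquad
\ecal(\mu,\sigma)=\int U^\mu\,d\sigma,\qquad
\ecal(\mu)=\ecal(\mu,\mu).$$
The statements below do not depend on $c$.

\begin{theo}\label{POTENTIAL}
Let $\nu$ be admissible and let $S$ be the action \eqref{S0}. Then
$\{\PR_N\}$ obeys an LDP with speed $N^2$ and rate functional
\begin{equation}\label{RATE}
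I^{h,K}(\mu)=-\half\ecal(\mu)+\sup_KU^\mu-\half\max_{\mcal(K)}\ecal .
\end{equation}
The functional $I^{h,K}$ is convex, proper and lower semicontinuous. Its
only minimizer is the Green's equilibrium measure $\nu_{h,K}$, that is,
the unique maximizer of $\ecal$ on $\mcal(K)$.
\end{theo}

The additive constant is written $E(h)$ in \cite{FZ}. Since $\PR_N$ has
mass one, the constant must be the one for which $\min I^{h,K}=0$, as in
\cite{ZZ}. This is the value displayed in \eqref{RATE}.

\begin{theo}\label{KINETICTHM}
Let $\nu$ be admissible. The conclusions of Theorem \ref{POTENTIAL} hold
for the action \eqref{S1} in each of the following cases:
\begin{itemize}
\item[(a)] there are $C,r>0$ such that
$\int|\nabla s|^2_{h^N\otimes g}\,d\nu\le CN^r\int|s|^2_{h^N}\,d\nu$
for all $N$ and all $s\in\pcal_N$;
\item[(b)] $\nabla$ is induced by a fixed smooth connection on
$\ocal(1)$, for instance the Chern connection of $h$.
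\end{itemize}
\end{theo}

Theorems \ref{POTENTIAL} and \ref{KINETICTHM}(a) are Theorems 1 and 2 of
\cite{FZ}, where the hypothesis in (a) is called kinetic admissibility.
Part (b) says that it is unnecessary for the connections used there.

The minimum of $I^{h,K}$ outside any open neighborhood of $\nu_{h,K}$ is
positive, so we also recover the following corollary from \cite{FZ}.

\begin{cor}\label{EQDIST}
In the setting of either theorem, $Z_s\to\nu_{h,K}$ in probability, and
hence $\E_N(Z_s)\to\nu_{h,K}$.
\end{cor}

In \cite{ZZ,FZ} the joint density of the zeros is expressed through an
$L^2(\nu)$ or $L^{2k}(\nu)$ norm. The term $\sup_KU^\mu$ then has to be
extracted as a limit of functionals depending on $N$, and the rate
functional is studied by means of capacities. The Gaussian case has since
been reproved by Butez \cite{Bu}, who avoids the geometric language, and
by Garc\'ia-Zelada \cite{GZ}, who derives it from a general Laplace
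principle based on the variational formula for entropy. Butez and
Zeitouni \cite{BZ} transfer the Gaussian LDP to other Kac ensembles by
rescaling the leading coefficient and comparing norms, and they remark
that such ideas apply to the model of \cite{FZ}.

Our first step is a rescaling of the kind used in \cite{FZ,BZ}, but we
rescale by $\|s\|_K$ and make no comparison with a Gaussian ensemble. Then
$\sup_KU^\mu$ appears exactly for every $N$, and both the action and the
measure $\nu$ leave the problem after a one-line estimate (Proposition
\ref{JPC}). The second simplification is a proof that $\sup_KU^\mu$ is
continuous in $\mu$, a fact due to \cite{ZZ}, straight from the definition
\eqref{NT} (Lemma \ref{CONT}). This one lemma serves for the LDP, for the
minimizer and for the kinetic term, so that capacities, polar sets and
Bergman kernels never enter.

The other devices are known. Truncation of the kernel is as in \cite{BG},
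smoothing by averaging as in \cite{HP}, and the use of independent samples
for the lower bound as in \cite{GZ}. The expansion \eqref{SERIES} is an
instance of Schoenberg's positivity argument \cite{Sc}. The dyadic annuli
in Lemma \ref{CONT} are familiar from Wiener's criterion, and the first
variation in \S \ref{MIN} from Frostman's theorem (see \cite{R}), although
neither result is used.

\subsection{An example: Kac-Hammersley}

Let $\nu$ be normalized arc length on $K=S^1$, and choose $h$ with
$\phi=0$ near $S^1$. The Cauchy-Schwarz inequality for the coefficients
gives \eqref{BM} with $b_N=N+1$, and a circle is non-thin at each of its
points \cite[Theorem 3.8.3]{R}. The equilibrium measure is unique, hence
rotation invariant, hence equal to $\nu$. So for every $P$, with or
without the kinetic term of the Chern connection, the rate of a measure
$\mu$ with compact support in $\C$ is
$$2\max_{|z|=1}\int\log|z-w|\,d\mu(w)-\iint\log|z-w|\,d\mu(z)\,d\mu(w).$$

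\section{Proof of Theorem \ref{POTENTIAL}}\label{WITHOUT}

We shall use only one property of the action: there are a constant $C$
and numbers $b_N\ge 1$ with $\log b_N=o(N)$ such that, for $s\in\pcal_N$,
\begin{equation}\label{ACTION}
S(s)\ge b_N^{-1}\|s\|_K^2-C,\qquad\text{and}\qquad
S(s)\le C\ \text{ if }\ \|s\|_K^2\le b_N^{-1}.
\end{equation}
For \eqref{S0} this follows from \eqref{BM}, because $P(x)\ge x-C$ on
$[0,\infty)$ and $P\le C$ on $[0,1]$. The first inequality also shows that
$e^{-S}$ is integrable.

Identify $\CP$ with the unit sphere in $\R^3$ by the stereographic map
$z\mapsto x(z)$, and let $d\omega=\pi^{-1}(1+|z|^2)^{-2}d^2z$ be the uniform
probability measure. Since
$1-x(z)\cdot x(w)=2|z-w|^2(1+|z|^2)^{-1}(1+|w|^2)^{-1}$, we have
\begin{equation}\label{SPHERE}
G(z,w)=\log\big(1-x(z)\cdot x(w)\big)-\psi(z)-\psi(w),
\end{equation}
where $\psi=\phi-\log(1+|z|^2)+\text{const}$ is continuous on $\CP$.
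We choose $c$ in \eqref{GREEN} so that $G\le-1$. The continuous kernels
$G_M=\max(G,-M)$ decrease to $G$ as $M\to\infty$, so their potentials
$U_M^\mu$ and energies $\ecal_M(\mu)$ decrease to $U^\mu$ and
$\ecal(\mu)$. In particular $U^\mu(z)$ is upper semicontinuous in
$(z,\mu)$, and $\ecal$ is upper semicontinuous. Put
$$J(\mu)=\sup_KU^\mu,\qquad I=J-\half\ecal,\qquad
H_N(\zeta)=J(\mu_\zeta)-\frac1{N^2}\sum_{i<j}G(\zeta_i,\zeta_j).$$

\begin{prop}\label{JPC}
If \eqref{ACTION} holds, then the zeros of $s$, listed in random order,
have a law proportional to
$$e^{-N^2H_N(\zeta)+r_N(\zeta)}\,d\omega^{\otimes N}(\zeta),
\qquad\text{where }\ \sup_\zeta|r_N(\zeta)|=o(N^2).$$
\end{prop}

\begin{proof}
Almost every $s$ equals $as_\zeta$, where $a\in\C$ and $s_\zeta$ is given
by the monic polynomial $\prod_j(z-\zeta_j)$. The map from $(a,\zeta)$ to
the coefficients of $s$ is $N!$-to-one off a null set. Its real Jacobian
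is the classical $|a|^{2N}|\Delta(\zeta)|^2$, with
$\Delta(\zeta)=\prod_{i<j}(\zeta_i-\zeta_j)$ \cite[Lemma 1.1.1]{HKPV}.
Rescaling $a$ by $\|s_\zeta\|_K$ and integrating it out, we find that
the Lebesgue density of $\zeta$ is proportional to
$$\frac{|\Delta(\zeta)|^2}{\|s_\zeta\|_K^{2N+2}}\,\Gamma_N(\zeta),\qquad
\Gamma_N(\zeta)=\int_\C e^{-S(as_\zeta/\|s_\zeta\|_K)}|a|^{2N}d^2a .$$
The two halves of \eqref{ACTION} give
$$\frac{\pi e^{-C}}{(N+1)\,b_N^{N+1}}\le\Gamma_N(\zeta)
\le\pi e^{C}N!\,b_N^{N+1},$$
so $\log\Gamma_N=o(N^2)$ uniformly in $\zeta$.

Write $\Phi=\sum_j\phi(\zeta_j)$. By \eqref{GREEN},
\begin{equation}\label{NORM}
|s_\zeta(z)|^2_{h^N}=e^{NU^{\mu_\zeta}(z)+\Phi-Nc},\qquad
\|s_\zeta\|_K^2=e^{NJ(\mu_\zeta)+\Phi-Nc},
\end{equation}
and
$\log|\Delta|^2=\sum_{i<j}G(\zeta_i,\zeta_j)+(N-1)\Phi-\binom N2c$.
The powers of $e^\Phi$ combine to $e^{-2\Phi}$, and $e^{-2\phi}d^2z$ is a
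constant multiple of $e^{-2\psi}d\omega$. The law therefore has the stated
form with
$$r_N(\zeta)=\log\Gamma_N(\zeta)-NJ(\mu_\zeta)-2\sum_j\psi(\zeta_j).$$
The last two terms are $O(N)$, because $J$ is bounded by the next lemma.
\end{proof}

\begin{lem}\label{CONT}
$J$ is finite and continuous on $\mcal(\CP)$.
\end{lem}

\begin{proof}
Since $U^\mu(z)$ is jointly upper semicontinuous and $K$ is compact, $J$
is upper semicontinuous. For lower semicontinuity, let $t\in\R$, and
suppose that $\mu_n\to\mu$ with $U^{\mu_n}\le t$ on $K$. Given $z_0\in K$,
we must show that $U^\mu(z_0)\le t$, and we may assume
$U^\mu(z_0)>-\infty$. The plan is to add to $\mu$ small pieces of the
$\mu_n$, which push the potential down to $t$ on $K$ near $z_0$ but hardly
change it at $z_0$.

For $j\ge1$ let $A_j=\{2^{-j-1}\le d(\cdot,z_0)\le2^{-j}\}$, where $d$ is
the chordal distance. Let $\chi_j=\chi(2^jd(\cdot,z_0))$, where
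$\chi:\R\to[0,1]$ is continuous, equals $1$ on $[\frac13,3]$ and vanishes
off $(\frac14,4)$. Then $\chi_j=1$ near $A_j$, $\chi_j=0$ near $z_0$, and
$\sum_j\chi_j\le4$. The kernel $G(z,w)(1-\chi_j(w))$ is continuous on
$A_j\times\CP$, and $G(z_0,\cdot)\chi_j$ is continuous on $\CP$. Hence, as
$n\to\infty$,
$$U^{(1-\chi_j)\mu_n}\to U^{(1-\chi_j)\mu}\ \text{ uniformly on }A_j,
\qquad U^{\chi_j\mu_n}(z_0)\to U^{\chi_j\mu}(z_0).$$
Choose $n_j$ for which both errors are at most $2^{-j}$, and set
$\lambda_j=\chi_j\mu_{n_j}$. Since $G\le-1$, on $K\cap A_j$ we have
$$U^\mu+U^{\lambda_j}\le U^{(1-\chi_j)\mu}+U^{\lambda_j}
\le U^{\mu_{n_j}}+2^{-j}\le t+2^{-j},$$
while
$$\sum_j\lambda_j(\CP)\le\sum_j|U^{\lambda_j}(z_0)|
\le4|U^\mu(z_0)|+1<\infty .$$
So for each $\ell$ the measure $\lambda=\mu+\sum_{j\ge\ell}\lambda_j$ is
finite, and $U^\lambda\le t+2^{-j}$ on $K\cap A_j$ for all $j\ge\ell$.
By \eqref{GREEN}, in the coordinate $z$ or $1/z$, the function $U^\lambda$
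is locally a subharmonic function plus a continuous one. Thus \eqref{NT}
applies to it and gives
$$U^\mu(z_0)+\sum_{j\ge\ell}U^{\lambda_j}(z_0)=U^\lambda(z_0)\le t .$$
Letting $\ell\to\infty$ proves lower semicontinuity.

Finally, suppose $J(\mu)=-\infty$. Then
$J(\epsilon\mu+(1-\epsilon)\delta_0)=-\infty$ for $0<\epsilon<1$, so
$J(\delta_0)=-\infty$ by lower semicontinuity. This is false, as $K$
contains a point other than $0$.
\end{proof}

\subsection{The rate functional and its minimizer}\label{MIN}

Let $m_n(\mu)=\int x(z)^{\otimes n}d\mu(z)\in(\R^3)^{\otimes n}$. These
moments determine $\mu$, by the Weierstrass theorem. In \eqref{SPHERE},
expand $-\log(1-t)=\sum_{n\geq 1} t^n/n$ and use
$(x\cdot y)^n=\langle x^{\otimes n},y^{\otimes n}\rangle$. The partial sums
are uniformly bounded on $[-1,0]$ and increase on $[0,1]$, so we may
integrate term by term:
\begin{equation}\label{SERIES}
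-\ecal(\mu,\sigma)=\sum_{n\ge1}\frac{\langle m_n(\mu),m_n(\sigma)\rangle}n
+\int\psi\,d\mu+\int\psi\,d\sigma .
\end{equation}
Hence $-\ecal$ is convex, and for $\mu\ne\sigma$ of finite energy,
\begin{equation}\label{STRICT}
2\ecal(\mu,\sigma)-\ecal(\mu)-\ecal(\sigma)
=\sum_{n\ge1}\frac{|m_n(\mu)-m_n(\sigma)|^2}n>0 .
\end{equation}
As a supremum of affine functions, $J$ is convex. So $I$ is convex and
lower semicontinuous, its sublevel sets are compact, and it is finite
exactly on the measures of finite energy, such as $\omega$.

Let $\sigma_M$ maximize the continuous functional $\ecal_M$ on
$\mcal(K)$. For $z\in K$, differentiating
$\ecal_M((1-t)\sigma_M+t\delta_z)$ at $t=0$ gives
$U_M^{\sigma_M}(z)\le\ecal_M(\sigma_M)$. Therefore
$$J(\sigma_M)\le\ecal_M(\sigma_M)\le\ecal_L(\sigma_M)
\qquad\text{for }L\le M .$$
Let $\sigma\in\mcal(K)$ be a limit point of $\sigma_M$ as $M\to\infty$.
By Lemma \ref{CONT}, $J(\sigma)\le\ecal_L(\sigma)$ for every $L$, so
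$J(\sigma)\le\ecal(\sigma)$. The reverse inequality holds because $\sigma$
is carried by $K$. Thus $\ecal(\sigma)=J(\sigma)$ is finite.

For any $\mu\ne\sigma$ of finite energy, \eqref{STRICT} now yields
$$I(\mu)\ge\ecal(\mu,\sigma)-\half\ecal(\mu)>\half\ecal(\sigma)=I(\sigma).$$
If moreover $\mu\in\mcal(K)$, it also yields
$$\ecal(\mu)<2\ecal(\mu,\sigma)-\ecal(\sigma)
\le2J(\sigma)-\ecal(\sigma)=\ecal(\sigma).$$
So $\sigma=\nu_{h,K}$ is both the unique minimizer of $I$ and the unique
maximizer of $\ecal$ on $\mcal(K)$, and $I^{h,K}=I-\min I$.

\subsection{Completion of the proof}

For Borel sets $A\subset\mcal(\CP)$ define
$$Q_N(A)=\int_{\{\mu_\zeta\in A\}}e^{-N^2H_N}\,d\omega^{\otimes N}.$$
By Proposition \ref{JPC},
$\PR_N(A)=e^{o(N^2)}Q_N(A)/Q_N(\mcal(\CP))$. It is enough to prove
\eqref{LDP} for $Q_N$ and $I$. Indeed, applied to the whole space, the two
bounds then give $N^{-2}\log Q_N(\mcal(\CP))\to-\min I$.

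\medskip\noindent{\it Upper bound.}
The continuous functionals $I_M=J-\half\ecal_M$ increase to $I$. Let $F$
be closed and $t<\inf_FI$. By compactness, $I_M>t$ on $F$ for some $M$.
Since $G\le G_M$, and $G_M=-M$ on the diagonal, we have
$H_N(\zeta)\ge I_M(\mu_\zeta)-M/(2N)$. Hence $Q_N(F)\le e^{-N^2t+NM/2}$,
which gives the upper bound.

\medskip\noindent{\it Lower bound.}
Let $O$ be open and let $\mu\in O$ have finite energy. We must show that
\begin{equation}\label{LOWER}
\liminf_{N\to\infty} N^{-2}\log Q_N(O)\ge-I(\mu).
\end{equation}
Suppose first that $\mu\le D\omega$ for some constant $D$. Fix
$\epsilon>0$, put $\tau=-\half\ecal(\mu)$, and let $B_N$ be the set of
$\zeta$ such that
$$\mu_\zeta\in O,\qquad J(\mu_\zeta)<J(\mu)+\epsilon,\qquad
-\frac1{N^2}\sum_{i<j}G(\zeta_i,\zeta_j)\le\tau+\epsilon .$$
Sample $\zeta$ from $\mu^{\otimes N}$. The first two conditions hold with
probability tending to $1$, by the law of large numbers and Lemma
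\ref{CONT}. The left side of the third is non-negative with mean at most
$\tau$, so by Markov's inequality the third holds with probability at least
$2\delta:=\epsilon/(\tau+\epsilon)$. For large $N$ it follows that
$\omega^{\otimes N}(B_N)\ge D^{-N}\mu^{\otimes N}(B_N)\ge\delta D^{-N}$.
Thus $Q_N(O)\ge\delta D^{-N}e^{-N^2(I(\mu)+2\epsilon)}$, which proves
\eqref{LOWER} in this case.

For general $\mu$, average over a neighborhood $W$ of the identity in
$SO(3)$, using the Haar probability measure:
$$\mu_W:=\frac1{|W|}\int_WR_*\mu\,dR
\le\frac1{|W|}\int_{SO(3)}R_*\mu\,dR=\frac{\omega}{|W|}.$$
As $W$ shrinks, $\mu_W\to\mu$, so \eqref{LOWER} holds for $\mu_W$ when $W$
is small. Rotations preserve $|m_n|$, so $|m_n(\mu_W)|\le|m_n(\mu)|$. By
\eqref{SERIES} and Lemma \ref{CONT}, $I$ is the sum of
$\half\sum_n|m_n|^2/n$ and a continuous functional. Therefore
$\limsup I(\mu_W)\le I(\mu)$, and \eqref{LOWER} holds for $\mu$. This
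proves Theorem \ref{POTENTIAL}. \qed

\section{Large deviations with the kinetic term}

It remains to verify \eqref{ACTION} for the action \eqref{S1}. Any
subexponential bound on $\nabla$ will do.

\subsection{A bound for the kinetic energy}

The following lemma is needed only for part (b) of Theorem
\ref{KINETICTHM}. Its proof is the classical combination of a
Bernstein-Walsh inequality with Cauchy's estimate. The former comes
directly from Lemma \ref{CONT}.

\begin{lem}\label{MARKOV}
Let $\nabla$ be induced by a fixed smooth connection on $\ocal(1)$. There
is a constant $C$ such that, for each $\epsilon>0$ and all large $N$,
$$\sup_K|\nabla s|^2_{h^N\otimes g}\le CN^2e^{\epsilon N}\|s\|_K^2,
\qquad s\in\pcal_N .$$
\end{lem}

\begin{proof}
By Lemma \ref{CONT}, the set $\{(z,\mu):U^\mu(z)-J(\mu)\ge\epsilon\}$ is
compact. Its projection to $\CP$ misses $K$, so the complement $\Omega$ of
that projection is an open neighborhood of $K$. By \eqref{NORM},
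$$|s|^2_{h^N}\le e^{\epsilon N}\|s\|_K^2\quad\text{on }\Omega$$
for all $s=as_\zeta$, and by density for all $s\in\pcal_N$.

Let $z_0\in K$ with $|z_0|\le1$; the other hemisphere is treated in the
coordinate $1/z$. For $N$ large, independently of $z_0$, the disc
$|z-z_0|\le1/N$ lies in $\Omega$. On this disc $N|\phi(z)-\phi(z_0)|$ is
bounded by a constant depending only on $h$. Cauchy's estimate gives
$$|p'(z_0)|^2e^{-N\phi(z_0)}\le CN^2e^{\epsilon N}\|s\|_K^2 .$$
The lemma follows, since $\nabla s=(dp+Np\,\alpha)\otimes e^{\otimes N}$
for a fixed smooth $1$-form $\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{KINETICTHM}}

There are numbers $b_N'\ge1$ with $\log b_N'=o(N)$ such that
$$0\le\int|\nabla s|^2_{h^N\otimes g}\,d\nu\le b_N'\|s\|_K^2,
\qquad s\in\pcal_N .$$
In case (a) this is immediate, and in case (b) it follows from Lemma
\ref{MARKOV}. Adding the kinetic term to \eqref{S0} therefore preserves
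\eqref{ACTION}, with $\max(b_N,b_N')$ in place of $b_N$ and $C+1$ in place
of $C$. Since \S \ref{WITHOUT} used nothing else about the action, the
theorem follows. \qed

\end{document}
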